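\documentclass[prd,nofootinbib,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Optimal Reconstruction of Black Hole Metric from Finitely Many Massive Shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We invert the massive shadows of a static spherically symmetric black hole without expanding about a background metric. Two black holes whose shadow radii agree at $N$ particle energies are shown to have equal $g_{tt}$ at $N$ distinct radii. Hence $N$ shadows globally determine the $N$ parameters of a metric that is polynomial or rational in $1/r$. In the polynomial case we obtain exact minimax formulae for the parameters. They give the Reissner--Nordstr\"om charge-to-mass ratio from one ratio of shadow radii with no approximation error, whereas the two-point Pad\'e method leaves errors of up to about $2\%$. We then drop the model and assume only that $g_{tt}$ is analytic and bounded on a given complex domain. A formula of the same type reconstructs it from infinity to the horizon, with an explicit error bound that decreases geometrically in $N$ for arbitrary energies. For black holes with unique nondegenerate massive particle spheres, we prove that at any radius outside the range of these spheres no method can improve the bound by more than a factor independent of $N$ and of the energies.
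\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

The Event Horizon Telescope images of M87* and Sgr A* \cite{EHT1,EHT2} have turned the size of a black hole shadow into a test of strong gravity \cite{Vagnozzi}. For a spherical black hole the photon shadow is a single number, which very different metrics can share \cite{Lima}. Massive particles carry more information. Their shadow depends on the parameter $\epsilon=m^2/E^2$, because the massive particle sphere (MPS) that defines its edge moves with the energy \cite{KBG}.

Kobialko and Gal'tsov (KG) \cite{KG} proposed to recover the metric from this dependence. Working to first order about the Schwarzschild solution, they obtained a linear system for the coefficients of a metric polynomial in $1/r$, with ratios of shadow radii as input. They pointed out that the result depends on which coefficients are assumed to be present, and they left the case of an unknown model open. Pantig and \"Ovg\"un \cite{PO} extended the expansion to deformations of the area function under the name of shadow spectroscopy, and a perturbation theory for Kerr-like metrics was given in Ref.~\cite{KG2}.

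Recently Jin and Liu \cite{JL} joined the expansions about the Schwarzschild and extremal Reissner--Nordstr\"om (RN) metrics by a two-point Pad\'e approximant. In their tests with $0.1\le Q/M\le0.9$, the largest relative error in $Q/M$ falls from about $8\%$ for the KG method to about $2\%$. This reconstruction concerns one parameter of a known model, and its accuracy is established on samples. Non-perturbative results exist for other data, such as the Abel inversion of the whole deflection function \cite{GD} and the uniqueness of the Kerr parameters given an arc of the critical curve \cite{Hioki}. To our knowledge, neither global uniqueness nor an error bound has been proved for reconstruction from finitely many massive shadows.

Here we prove both, and we treat the case of an unknown model. Our main result is a formula that recovers any analytic $g_{tt}$ on the whole exterior from $N$ shadows, with an error bound that is geometric in $N$. Outside the range of the MPSs, and in particular at the horizon and for the mass, the bound is optimal up to a constant under a nondegeneracy condition. For RN and all other polynomial models, the same method is exact.

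Several ingredients are borrowed. The description of the photon shadow by a global minimum is discussed in Ref.~\cite{VLOP}. Our use of tangent curves parallels the reconstruction of convex sets from support lines \cite{PW}. Counting zeros and fixing a function by its contacts with given curves are classical techniques for Chebyshev systems \cite{KS}. The optimal recovery of a bounded analytic function from its values at \emph{known} points is due to Osipenko \cite{Osipenko}. A shadow does not supply such a value, since the radius that it probes depends on the unknown metric. The new step is to eliminate these radii, and to show that not knowing them costs only a constant factor.

The paper proceeds as follows. Sec.~\ref{sec:exact} derives the exact relations between the shadows and the metric. Sec.~\ref{sec:models} applies them to the RN black hole and to other models. Sec.~\ref{sec:free} gives the reconstruction without a model, and Sec.~\ref{sec:conclu} concludes. The optimality of the error bound is proved in Appendix~\ref{sec:app}.

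%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact Relations for the Massive Shadows}\label{sec:exact}

We follow the notation of Refs.~\cite{KG,JL} and use the area radius as a coordinate,
\begin{equation}\label{metric}
ds^2=-\alpha(r)dt^2+\gamma(r)dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
By a black hole we mean a metric for which $\alpha$ is positive and $C^1$ for $r>r_h>0$, tends to $0$ at the horizon $r_h$, and tends to $1$ at infinity. The function $\gamma>0$ is arbitrary, and no field equations are imposed.

A particle with energy $E$, angular momentum $L$ and $0\le\epsilon<1$ obeys
\begin{equation}\label{radial}
\frac{\gamma\dot r^2}{E^2}=V\equiv\frac1\alpha-\frac{L^2}{E^2r^2}-\epsilon .
\end{equation}
Coming from infinity, it is captured exactly when $V>0$ for all $r>r_h$. Its impact parameter is $L/(E\sqrt{1-\epsilon})$, so the shadow radius $R(\epsilon)$ seen by a distant observer satisfies
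\begin{equation}\label{min}
l(\epsilon)\equiv(1-\epsilon)R^2(\epsilon)=\min_{r>r_h}\,r^2\left(\frac1{\alpha(r)}-\epsilon\right).
\end{equation}
The minimum exists because the expression diverges at both ends, and it is attained on an MPS. We assume that a shadow is present, $l(\epsilon)>0$, which is automatic if $\alpha<1$. There may be any number of MPSs.

Let $u=1/r$ and $u_h=1/r_h$, and write
\begin{equation}\label{mu}
\alpha=1-2u\,\mu(u).
\end{equation}
The value $\mu(0)=M$ is the mass measured by distant orbits, and $\mu$ is the usual mass function when $\alpha\gamma=1$. Eq.~(\ref{min}) states that $\alpha\,[\,l(\epsilon)u^2+\epsilon\,]\le1$, with equality somewhere. Equivalently,
\begin{equation}\label{barrier}
\mu(u)\ \ge\ \nu_\epsilon(u)\equiv\frac1{2u}\left[1-\frac1{l(\epsilon)u^2+\epsilon}\right]
\qquad(0<u\le u_h),
\end{equation}
with equality at one or more points of $(0,u_h)$, which we call contact points. Thus each measured shadow gives a known curve that touches the graph of $\mu$ from below at an unknown point.

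Suppose that $R$ is known at $N\ge2$ energies, ordered as $1>\epsilon_1>\dots>\epsilon_N\ge0$. Write $l_j=l(\epsilon_j)$, $\nu_j=\nu_{\epsilon_j}$ and $D_j(u)=l_ju^2+\epsilon_j$, and let $u_j$ be any contact point for $\epsilon_j$. For $k\ne j$ we have $D_k(u_j)\le1/\alpha(u_j)=D_j(u_j)$. This inequality is strict. Otherwise $u_j$ would be an interior maximum of both $\alpha D_j$ and $\alpha D_k$, so $D_j$ and $D_k$ would have the same value and slope there, forcing $l_j=l_k$ and $\epsilon_j=\epsilon_k$. Therefore
\begin{equation}
D_j-D_{j+1}=(\epsilon_j-\epsilon_{j+1})-(l_{j+1}-l_j)u^2
\end{equation}
is positive at $u_j$ and negative at $u_{j+1}$. It follows that $l_{j+1}>l_j$ and
\begin{equation}\label{w}
u_j<w_j<u_{j+1},\qquad w_j\equiv\sqrt{\frac{\epsilon_j-\epsilon_{j+1}}{l_{j+1}-l_j}} .
\end{equation}
Put $w_0=0$ and $w_N=\infty$. The open intervals $I_j=(w_{j-1},w_j)$ will be called cells. They are disjoint, they are computed from the data alone, and $u_j\in I_j$. The first $N-1$ cells lie outside the horizon, because $w_{N-1}<u_N<u_h$.

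Now consider a second black hole $\tilde\mu$ with the same $N$ shadow radii. It has the same curves $\nu_j$ and the same cells. Without loss of generality, let $u_h\le\tilde u_h$. At $u_j$ we have $\tilde\mu\ge\nu_j=\mu$. If its contact point satisfies $\tilde u_j<u_h$, then $\mu\ge\nu_j=\tilde\mu$ at $\tilde u_j$. If instead $\tilde u_j\ge u_h$, then $u_h\in I_j$ and $\tilde\alpha(u_h)>0=\alpha(u_h)$, so $\mu>\tilde\mu$ at $u_h$. In both cases the intermediate value theorem gives the following.

\medskip\noindent
\textbf{Crossing property.} \emph{If two black holes have the same shadow radii at $N$ energies, then $\mu=\tilde\mu$ at some point of each of the $N$ cells, outside both horizons.}
\medskip

We next eliminate the unknown contact points. For $j$ in some set of indices, let $X_j\subset(0,u_h]$ be an interval containing $u_j$. Suppose that a quantity $T$ can be estimated from values of $\mu$ at arbitrary points $x_j\in X_j$,
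\begin{equation}\label{lin}
\Big|T-\Lambda_0(\mathbf x)-\sum_j\Lambda_j(\mathbf x)\,\mu(x_j)\Big|\le\mathcal E
\qquad\text{for all }\mathbf x\in\prod_jX_j ,
\end{equation}
and that each weight $\Lambda_j$ with $j\ge1$ has a fixed sign. Denote by $\mathbf x_+$ and $\mathbf x_-$ the variables with positive and negative weights, and define
\begin{equation}\label{That}
\hat T=\sup_{\mathbf x_+}\,\inf_{\mathbf x_-}\,\Phi(\mathbf x),\qquad
\Phi(\mathbf x)=\Lambda_0(\mathbf x)+\sum_j\Lambda_j(\mathbf x)\,\nu_j(x_j).
\end{equation}
The function $\Phi$ contains only measured quantities. It differs from the estimate in Eq.~(\ref{lin}) by $-\sum_j\Lambda_j\,(\mu-\nu_j)(x_j)$, and each factor $\mu-\nu_j$ is nonnegative and vanishes at $u_j$.

If the variables $\mathbf x_+$ are placed at their contact points, this difference is nonnegative for every $\mathbf x_-$. Hence $\hat T\ge T-\mathcal E$. If the variables $\mathbf x_-$ are placed at their contact points, the difference is nonpositive for every $\mathbf x_+$. Hence $\hat T\le T+\mathcal E$. We have proved the following.

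\medskip\noindent
\textbf{Minimax principle.} \emph{Under the assumption (\ref{lin}), $|\hat T-T|\le\mathcal E$. If $\mathcal E=0$, the contact points form a saddle point of $\Phi$ with value $T$.}
\medskip

Eq.~(\ref{min}) also shows what shadows cannot determine. The function $\gamma$ does not enter, so the full metric follows from $\alpha$ only with a relation such as $\alpha\gamma=1$. Moreover, $\alpha$ can be lowered on any interval free of contact points without changing any shadow. A continuum of energies gives $r_{\rm MPS}^2=-l'(\epsilon)$ and $1/\alpha(r_{\rm MPS})=\epsilon-l/l'$ wherever $l$ is differentiable, which is a rewriting of Eqs.~(16) and (20) of Ref.~\cite{KG}. Reaching any other radius requires an assumption, such as a model or analyticity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shadow Inversion for Parametrized Black Holes}\label{sec:models}

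Consider first the models used by KG,
\begin{equation}\label{poly}
\mu(u)=\sum_{k=1}^N\mu_ku^{n_k},\qquad 0=n_1<n_2<\dots<n_N,
\end{equation}
with given exponents and coefficients of any size. By Descartes' rule of signs, the difference of two distinct functions of this form has at most $N-1$ positive zeros. The crossing property therefore shows that \emph{any $N$ shadows determine all $N$ coefficients uniquely.}

To compute them, let $W_{jk}=x_j^{n_k}$ with $0<x_1<\dots<x_N$. All minors of this generalized Vandermonde matrix are positive \cite{Karlin}, so $(W^{-1})_{kj}$ has the sign $(-1)^{j+k}$. The identity $\mu_k=\sum_j(W^{-1})_{kj}\,\mu(x_j)$ has the form (\ref{lin}) with $\mathcal E=0$. Hence
\begin{equation}\label{muk}
\mu_k=\sup_{x_j:\ j+k\ \rm even}\ \ \inf_{x_j:\ j+k\ \rm odd}\ \ \sum_{j=1}^N(W^{-1})_{kj}\,\nu_j(x_j).
\end{equation}
Here $x_j\in I_j$ for $j<N$, and $x_N\in(w_{N-1},\bar u)$, where $\bar u$ is any number with $u_N<\bar u\le u_h$. If no such number is known beforehand, one more shadow at a higher energy supplies it through Eq.~(\ref{w}). Eq.~(\ref{muk}) is the exact counterpart of the linear system of KG.

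The distance to the black hole is not needed. A change of distance multiplies all $R(\epsilon_j)$ by a common factor, and the family (\ref{poly}) is invariant under a change of length unit. Thus $N-1$ ratios of radii determine $\alpha$ up to scale.

\subsection{Exact Inversion for the RN Black Hole}

For the RN metric, $\mu=M-Q^2u/2$ with $0\le|Q|\le M$. As in Refs.~\cite{KG,JL}, the datum is the ratio $\chi=R^2(\epsilon)/R_{\rm PS}^2$ at one value $0<\epsilon<1$, where $R_{\rm PS}=R(0)$ is the photon shadow radius. In units where $R_{\rm PS}=1$,
\begin{equation}
\nu_\epsilon(x)=\frac1{2x}\left[1-\frac1{(1-\epsilon)\chi x^2+\epsilon}\right],\qquad
\nu_0(y)=\frac{y^2-1}{2y^3},\qquad
w=\sqrt{\frac{\epsilon}{1-(1-\epsilon)\chi}} .
\end{equation}

We can take $\bar u=5/2$ for every charge. Indeed, the photon sphere obeys $r^2-3Mr+2Q^2=0$ and $r_{\rm PS}\ge2M$. Therefore $\alpha(r_{\rm PS})=(1-M/r_{\rm PS})/2\ge1/4$ and $u_{\rm PS}=\alpha(r_{\rm PS})^{-1/2}\le2$. On the other hand, $\alpha\le1-r_h/r$ in the exterior, so Eq.~(\ref{min}) gives $u_h\ge3\sqrt3/2>5/2$.

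The minimax principle now yields
\begin{align}
\frac{M}{R_{\rm PS}}&=\sup_{0<x<w}\ \inf_{w<y<5/2}\ \frac{y\,\nu_\epsilon(x)-x\,\nu_0(y)}{y-x},\label{RNM}\\
\frac{Q^2}{R_{\rm PS}^2}&=\sup_{0<x<w}\ \inf_{w<y<5/2}\ \frac{2\,[\nu_\epsilon(x)-\nu_0(y)]}{y-x}.\label{RNQ}
\end{align}
Geometrically, the line $M-Q^2u/2$ is a common tangent of the two measured curves. Eqs.~(\ref{RNM}) and (\ref{RNQ}) give $|Q|/M$ exactly, for every energy and every charge up to and including the extremal one.

As an illustration, the extremal black hole has an MPS at $r=9M/4$ for $\epsilon=81/125$, and then $\chi=6561/2816$. The saddle point is $(x,y)=(16/9,2)$, where $\nu_\epsilon=7/36$ and $\nu_0=3/16$. The two quotients equal $1/4$ and $1/16$, so $|Q|=M$.

\subsection{Application to Other Black Hole Models}

The crossing property applies equally to models that are nonlinear in their parameters. If two distinct members of a family agree at no more than $N-1$ positive values of $u$, then any $N$ shadows identify the member. Table~\ref{tab} lists examples, including the Einstein--Euler--Heisenberg (EEH) and Ghosh--Culetu--Simpson--Visser (GCSV) black holes \cite{Vagnozzi} and the Frolov black hole \cite{Frolov}.

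\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Metric & $\mu(u)$ & Parameters & Shadows that suffice\\
\hline
RN & $M-Q^2u/2$ & 2 & 2\\
EEH & $M-Q^2u/2+\mu_3u^5$ & 3 & 3\\
Bardeen & $M(1+g^2u^2)^{-3/2}$ & 2 & 2\\
GCSV & $Me^{-gu}$ & 2 & 2\\
Frolov & $(M-Q^2u/2)/[1+\ell^2u^3(2M+Q^2u)]$ & 3 & 5\\
Rational & $P_1(u)/P_2(u)$, degrees at most $p$ and $q$, $P_2(0)=1$ & $p+q+1$ & $p+q+1$\\
\hline
\end{tabular}
\caption{Number of shadows, at arbitrary distinct energies, that determine $\alpha$ within each family. The mass is counted as a parameter.}\label{tab}
\end{table}

The entries are verified as follows. The RN and EEH metrics have the form (\ref{poly}). For the Bardeen metric, the equation $\mu=\tilde\mu$ becomes linear in $u^2$ after taking the power $-2/3$. For the GCSV metric it becomes linear in $u$ after taking logarithms. For the Frolov metric, clearing denominators leaves only the powers $0,1,3,4,5$ of $u$, so there are at most four positive zeros. For rational functions, which include the truncated continued fractions of Ref.~\cite{RZ}, the numerator of the difference has degree at most $p+q$.

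Where the last two columns agree, the number of shadows is minimal. Near a member with a simple horizon the shadow radii depend continuously on the parameters, and an open subset of $\mathbb R^n$ admits no continuous injection into $\mathbb R^{n-1}$.

The charged Kalb--Ramond and modified-gravity black holes considered in Ref.~\cite{JL} have $\alpha$ quadratic in $u$. Once $t$ is normalized at infinity, this is the RN form. Their shadows therefore fix only an effective mass and an effective squared charge.

The method also covers Kerr-like metrics in which the Boyer--Lindquist function $\Delta(r)$ is arbitrary, provided the spin $a$, the inclination $\theta_o$ and the origin of the celestial coordinates are known. For a particle with $E=1$ and zero axial angular momentum, the separated equations \cite{Carter} are
\begin{equation}
\Sigma^2\dot r^2=(r^2+a^2)^2-\Delta(\mathcal K+\epsilon r^2),\qquad
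p_\theta^2=\mathcal K-\epsilon a^2\cos^2\theta-a^2\sin^2\theta ,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$. The particle is seen on the projected spin axis, at a height $Y$ given by $p_\theta^2=(1-\epsilon)Y^2$ at $\theta_o$. Therefore
\begin{equation}
\mathcal K+\epsilon r^2=(1-\epsilon)(Y^2+a^2\sin^2\theta_o)+\epsilon(r^2+a^2).
\end{equation}
If the axis meets the shadow edge at height $Y$, Eq.~(\ref{min}) holds with the replacements $r^2\to r^2+a^2$, $\alpha\to\Delta/(r^2+a^2)$ and $R^2\to Y^2+a^2\sin^2\theta_o$. The results of Secs.~\ref{sec:exact} and \ref{sec:free} then apply to $\Delta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction of Black Hole Metric Without a Model}\label{sec:free}

Let $\Omega\ne\mathbb C$ be a simply connected domain, symmetric about the real axis, and let $M_0$ and $K>0$ be real constants. We denote by $\mathcal B$ the class of black holes for which $[0,u_h]\subset\Omega$ and $\mu$ extends holomorphically to $\Omega$ with
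\begin{equation}\label{class}
|\mu-M_0|\le K\quad\text{on }\Omega .
\end{equation}
The constant $K$ need not be small. Every black hole whose $\alpha$ is analytic in $1/r$ on the closed exterior, including infinity, belongs to such a class.

Fix $0<\epsilon_*<1$ with $l(\epsilon_*)>0$. Let $J$ be the smallest interval that contains all contact points for $0\le\epsilon\le\epsilon_*$. By the ordering (\ref{w}), its endpoints are contact points for $\epsilon_*$ and $0$, so $J$ is a compact subset of $(0,u_h)$.

Let $\varphi$ map $\Omega$ conformally onto the unit disk with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry, $\varphi$ maps $\Omega\cap\mathbb R$ increasingly onto $(-1,1)$. For real $u\in\Omega$ define
\begin{equation}
b(z,u)=\frac{\varphi(z)-\varphi(u)}{1-\varphi(z)\varphi(u)},\qquad
\varrho(u)=\max_{x\in J}|b(x,u)|<1 .
\end{equation}
For real $x$, $|b(x,u)|$ increases as $x$ moves away from $u$ on either side.

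To reconstruct $\mu(u)$ we use the cells with indices in
\begin{equation}
S=\{\,j\le N-1:\ u\notin I_j\,\}.
\end{equation}
Omitting the last cell removes the need for $\bar u$. Choose $x_j\in I_j$ for $j\in S$, and put $s_j=b(x_j,u)$.

We recall Osipenko's formula \cite{Osipenko} together with its short proof. Regard $\mu-M_0$ as a function $f$ of the variable $s=b(z,u)$ in the unit disk, and let $P(s)=\prod_{j\in S}(s-s_j)/(1-s_js)$. For $\max_j|s_j|<t<1$, the residue theorem gives
\begin{equation}\label{res}
\frac1{2\pi i}\oint_{|s|=t}\frac{P(0)f(s)}{P(s)}\frac{ds}{s}=f(0)-\sum_{j\in S}\Lambda_jf(s_j),
\qquad
\Lambda_j=(1-s_j^2)\prod_{k\in S,\,k\ne j}\frac{s_k(1-s_js_k)}{s_k-s_j}.
\end{equation}
Since $|P|\to1$ uniformly as $t\to1$, we find
\begin{equation}\label{osi}
\Big|\mu(u)-M_0-\sum_{j\in S}\Lambda_j\,[\mu(x_j)-M_0]\Big|\le K\prod_{j\in S}|s_j| .
\end{equation}

The weight $\Lambda_j$ has the sign of $\prod_{k\ne j}(x_k-u)/(x_k-x_j)$. This sign is the same for all choices of the points, because the cells are disjoint and none of those used contains $u$. Thus Eq.~(\ref{osi}) satisfies the hypothesis of the minimax principle, with
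\begin{equation}\label{E}
\mathcal E(u)=K\prod_{j\in S}\ \sup_{x\in I_j}|b(x,u)| .
\end{equation}
The reconstructed function is
\begin{equation}\label{muhat}
\hat\mu(u)=M_0+\sup_{\mathbf x_+}\,\inf_{\mathbf x_-}\ \sum_{j\in S}\Lambda_j\left\{\frac1{2x_j}\left[1-\frac1{(1-\epsilon_j)R^2(\epsilon_j)\,x_j^2+\epsilon_j}\right]-M_0\right\}.
\end{equation}
By Eq.~(\ref{w}), the cells $I_2,\dots,I_{N-1}$ lie in $J$, and at most one of them contains $u$. At least $N-3$ factors in Eq.~(\ref{E}) are therefore bounded by $\varrho(u)$, and the others are less than one. This proves our main result.

\medskip\noindent
\textbf{Reconstruction theorem.} \emph{Let a black hole belong to $\mathcal B$, and let its shadow radii be given at any $N\ge3$ distinct values of $\epsilon$ in $[0,\epsilon_*]$. Then, for every real $u\in\Omega$,}
\begin{equation}\label{main}
|\hat\mu(u)-\mu(u)|\le\mathcal E(u)\le K\varrho(u)^{N-3}.
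\end{equation}
\medskip

Both $\hat\mu$ and $\mathcal E$ are computed from the data and the class alone. The error in $\alpha$ is at most $2|u|\mathcal E(u)$, and the case $u=0$ gives the mass. Since $\varrho$ is continuous, the convergence is uniform from infinity to the horizon. It also extends inside the horizon, to the analytic continuation of $\alpha$.

For example, take $\Omega=\{|u|<2/M_0\}$, so that $\varphi(u)=M_0u/2$. Suppose that the MPS radii lie between $2M_0$ and $4M_0$, which are the radii of the extremal RN photon sphere and the Schwarzschild marginally bound orbit for mass $M_0$. For $r\ge M_0$ we then have $\varphi(x)\in[1/8,1/4]$ and $\varphi(u)\in[0,1/2]$. Hence $\varrho\le2/5$, and
\begin{equation}
|\hat\mu-\mu|\le K\,(2/5)^{N-3}\qquad\text{for all }r\ge M_0 .
\end{equation}

The same reasoning certifies other fitting methods. If any $\tilde\mu\in\mathcal B$ reproduces the $N$ radii, then $\tilde\mu-\mu$ has $N-2$ zeros in $J$ by the crossing property. Dividing by the corresponding factors $b$ and using the maximum principle gives $|\tilde\mu(u)-\mu(u)|\le2K\varrho(u)^{N-2}$.

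It remains to ask whether another method could do better. We call a black hole \emph{regular} if, for each $\epsilon\in[0,\epsilon_*]$, the minimum in Eq.~(\ref{min}) is attained at one radius only and has a positive second derivative there. Appendix~\ref{sec:app} shows that all RN black holes are regular, and proves the following.

\medskip\noindent
\textbf{Optimality theorem.} \emph{Let $\mu\in\mathcal B$ be regular, with $\sup_\Omega|\mu-M_0|<K$, and fix a real $u\in\Omega$ outside $J$. There is a constant $C$ with the following property. For every $N\ge3$ and any $N$ distinct values of $\epsilon$ in $[0,\epsilon_*]$, some $\tilde\mu\in\mathcal B$ has exactly the same $N$ shadow radii as $\mu$, while}
\begin{equation}\label{opt}
|\tilde\mu(u)-\mu(u)|\ge\mathcal E(u)/C .
\end{equation}
\medskip

Any method returns the same answer for these two black holes, so it errs by at least $\mathcal E(u)/(2C)$ on one of them. This applies in particular at $u=0$ and at $u=u_h$.

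Finally, measurement errors can be included. Suppose that only $l_j^-\le l_j\le l_j^+$ is known. Eq.~(\ref{w}) then gives enlarged cells that are certain to contain the contact points. Keep any disjoint collection of them that avoids $u$ and lies below the smallest allowed value of $w_{N-1}$, and define $\mathcal E$ with these intervals. Since $\nu_j$ increases with $l_j$, using $l_j^+$ where $\Lambda_j>0$ and $l_j^-$ where $\Lambda_j<0$ can only increase Eq.~(\ref{muhat}). Adding $\mathcal E$ then gives a rigorous upper bound on $\mu(u)$. The opposite choice, with $\mathcal E$ subtracted, gives a lower bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conclu}

We have shown that $N$ massive shadows constrain $g_{tt}$ in essentially the same way as $N$ values of the function itself. Each shadow provides a curve tangent to $\mu$, the data separate the points of tangency, and a minimax operation eliminates them. For polynomial models this gives exact formulae for any number of parameters, and for the RN black hole it removes the approximation error of the linear and Pad\'e reconstructions. Without a model, it recovers an analytic $g_{tt}$ on the whole exterior with a geometric error bound. For regular black holes that bound is optimal up to a constant outside the range of the MPSs.

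The results have definite limits. Shadows contain no information on $g_{rr}$. The model-free formula requires a domain of analyticity, and its error bound requires the constant $K$. The geometric rate and its optimality refer to exact data, and realistic data will limit the useful $N$. Even for the RN metric the signal is small: at $\epsilon\approx0.14$, the ratio $\chi$ changes by less than $1\%$ between $Q/M=0.1$ and $0.9$ \cite{JL}.

Three questions remain for further work. The first is the best choice of $N$ and of the energies at a given noise level. The second is an efficient evaluation of Eq.~(\ref{muhat}) for large $N$. The third is the extension to rotating black holes whose spin and inclination are unknown.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of the Optimality Theorem}\label{sec:app}

We work in a fixed unit of length and look for a second black hole of the form
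\begin{equation}\label{pert}
\tilde\mu=\mu+\eta B,\qquad B(z)=\prod_{j=1}^Nb(z,x_j).
\end{equation}
The amplitude $\eta>0$ will be independent of $N$ and of the energies. The real zeros $x_j$ will be adjusted so that all $N$ shadows are exactly preserved.

\emph{Uniform bounds.} Let $h_\epsilon=\mu-\nu_\epsilon$. It is a positive multiple of the potential $V$ evaluated at $L^2/E^2=l(\epsilon)$. By regularity, it has a single zero $u_\epsilon$ in $(0,u_h]$, and $h_\epsilon''(u_\epsilon)>0$. The minimum in Eq.~(\ref{min}) can be taken over the compact set $J$ and is attained only once, so $l(\epsilon)$ and $u_\epsilon$ are continuous in $\epsilon$. Also $h_\epsilon(z)\to+\infty$ uniformly as $z\to0$, because $l(\epsilon)z^2+\epsilon\le l(0)z^2+\epsilon_*$ and $\epsilon_*<1$.

Put $\kappa_\epsilon=\frac56h_\epsilon''(u_\epsilon)$. By compactness there are $d,c>0$ such that, for all $\epsilon\in[0,\epsilon_*]$,
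\begin{equation}\label{unif}
c\le\kappa_\epsilon\le h_\epsilon''(z)\le\tfrac32\kappa_\epsilon\quad\text{for }|z-u_\epsilon|\le d,
\qquad
h_\epsilon(z)\ge c\quad\text{for all other }z\in(0,u_h].
\end{equation}
We take $d$ so small that the closed $d$-neighborhood $J_d$ of $J$ in $\mathbb R$ lies in $(0,u_h)$ and does not contain $u$.

Let all $x_j\in J_d$. Since $|B|\le1$ on $\Omega$, Cauchy's estimates give $|B'|,|B''|\le C_1$ on $J_d$, with $C_1$ independent of $N$ and of the $x_j$. Define
\begin{equation}
g_j(z)=-\frac{\eta B(z)}{z-x_j}=-\eta\int_0^1B'\big(x_j+t(z-x_j)\big)\,dt .
\end{equation}
Then $|g_j|,|g_j'|\le\eta C_1$ on $J_d$. We fix $\eta$ so small that
\begin{equation}\label{eta}
\eta C_1\le\min\left(\frac c4,\frac{3cd}4\right),\qquad
\eta<c,\qquad
\eta\le K-\sup_\Omega|\mu-M_0|,\qquad
2u_h\eta<\min_{[0,\max J_d]}\alpha .
\end{equation}

By the last condition, $\tilde\alpha=\alpha-2z\eta B$ is positive on $[0,\max J_d]$. On the other hand $B(u_h)>0$, so $\tilde\alpha(u_h)<0$. Hence $\tilde\alpha$ has a first zero $\tilde u_h$ between $\max J_d$ and $u_h$. Together with the third condition, this shows that $\tilde\mu$ is a black hole in $\mathcal B$. The argument includes the case where the original horizon is degenerate.

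\emph{Choice of the zeros.} Write $h_j$, $u_j$ and $\kappa_j$ for the quantities at $\epsilon_j$. For $(\sigma_j,\tau_j)\in[-d,d]\times[0,1]$, set
\begin{equation}
v_j=u_j+\sigma_j,\qquad x_j=v_j-\tau_j\sigma_j .
\end{equation}
Both points lie in $J_d$. Taylor's formula gives $h_j(v_j)=\sigma_j^2p_j$ and $h_j'(v_j)=\sigma_jq_j$, where
\begin{equation}
p_j=\int_0^1(1-t)\,h_j''(u_j+t\sigma_j)\,dt,\qquad
q_j=\int_0^1h_j''(u_j+t\sigma_j)\,dt .
\end{equation}
Let $Z_j=q_j-\tau_jg_j'(v_j)$. Eqs.~(\ref{unif}) and (\ref{eta}) imply
\begin{equation}
0<p_j\le\tfrac34\kappa_j\le Z_j,\qquad |g_j(v_j)|\le\tfrac34cd\le d\,Z_j .
\end{equation}
Therefore
\begin{equation}
(\sigma_j,\tau_j)_{j=1}^N\ \longmapsto\ \left(\frac{g_j(v_j)}{Z_j},\ \frac{p_j}{Z_j}\right)_{j=1}^N
\end{equation}
is a continuous map of the box $([-d,d]\times[0,1])^N$ into itself. By Brouwer's theorem it has a fixed point, where $g_j(v_j)=\sigma_jZ_j$ and $p_j=\tau_jZ_j$.

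For these $x_j$, consider $H_j=\tilde\mu-\nu_j=h_j-(z-x_j)g_j$. We find
\begin{equation}
H_j(v_j)=\sigma_j^2p_j-\tau_j\sigma_jg_j(v_j)=0,\qquad
H_j'(v_j)=\sigma_jZ_j-g_j(v_j)=0 .
\end{equation}
For $|z-u_j|\le d$ we have $H_j''\ge c-\eta C_1>0$, so $H_j\ge0$ there. Elsewhere in $(0,u_h]$ we have $H_j\ge c-\eta>0$. Thus $\tilde\mu\ge\nu_j$ throughout its exterior, with equality at $v_j<\tilde u_h$. By Eq.~(\ref{barrier}), the two black holes have the same shadow radius at every $\epsilon_j$.

\emph{Size of the difference.} By the crossing property, $B$ vanishes in each of the $N$ cells. Its only zeros are the $x_j$, so after relabeling $x_j\in I_j$.

If $u>\max J$, then for $2\le j\le N-1$ the cell $I_j$ lies between $x_{j-1}$ and $u$. Hence $\sup_{x\in I_j}|b(x,u)|\le|b(x_{j-1},u)|$. If $u<\min J$, the same cell lies between $u$ and $x_{j+1}$, and the bound holds with $x_{j+1}$. In either case all these indices belong to $S$, and $\mathcal E(u)/K$ is at most the product of $N-2$ of the $N$ factors of $|B(u)|$. Each of the two remaining factors is at least $\varrho_0=\min_{x\in J_d}|b(x,u)|>0$. Consequently
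\begin{equation}
|\tilde\mu(u)-\mu(u)|=\eta|B(u)|\ge\frac{\eta\varrho_0^2}{K}\,\mathcal E(u).
\end{equation}
This is Eq.~(\ref{opt}) with $C=K/(\eta\varrho_0^2)$, which depends neither on $N$ nor on the energies.

\emph{Regularity of the RN black holes.} The $r$-derivative of $r^2(1/\alpha-\epsilon)$ is $2r[e(r)-\epsilon]$, where
\begin{equation}
e(r)=\frac{2\alpha-r\alpha_{,r}}{2\alpha^2}=\frac{r^2-3Mr+2Q^2}{r^2\alpha^2}.
\end{equation}
An exterior critical point with $0\le\epsilon<1$ therefore has $r\ge r_{\rm PS}$, and so $1/4\le\alpha<1$ there. Using $(r^2\alpha)_{,rr}=2$ and $r\alpha_{,r}=2\alpha(1-\epsilon\alpha)$, we obtain at such a point
\begin{equation}
r\alpha^2e_{,r}=4\alpha(1-\epsilon\alpha)^2+\alpha(1-\epsilon\alpha)-(1-\alpha)>(1-\alpha)^2(4\alpha-1)\ge0 .
\end{equation}
Every critical point is thus a nondegenerate minimum, and so there is only one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
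\end{document}
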